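# Estimation for Hawkes processes in an unknown environment: polynomial rates without smoothness of the background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Events may cluster because they excite each other or because their environment is heterogeneous. We observe one path, on $[0,T]$, of a Hawkes process whose background rate is an unknown exogenous function, neither smooth nor stationary. We prove that the interaction kernel can still be estimated at a polynomial rate, as soon as its integral is bounded away from zero. For backgrounds with values in $[\rho,M]$ and $M$ large, the minimax $\mathbb L^2$ risk lies between $C^{-1}T^{-2/M}$ and $CMT^{-c/M}$. The optimal exponent is thus of exact order $1/M$. The upper bound also covers unbounded backgrounds, such as those created by unobserved Poisson events, and extends to the action of the process on a second type of event. The estimator minimizes a least-squares contrast whose weights extrapolate the data to a supercritical process.

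*Key words:* Hawkes process, confounding, minimax risk, unknown background, analytic continuation, genome analysis.

## 1. Introduction

Genes or motifs along a DNA strand, like earthquakes or neuronal spikes in time, often come in clusters. A Hawkes process explains this through the intensity
$$
\lambda(t)=\nu+\int_{(0,t)}h(t-u)\,dN_u. \tag{1.1}
$$
Here $\nu$ is the spontaneous rate, or background, and the kernel $h\ge0$ tells which distances between events are favored. Reynaud-Bouret and Schbath [20] estimated $h$ by penalized least squares and reached, up to logarithms, the minimax rates for Hölder regularity in $(1/2,1]$. Later work treated the Lasso for several types of events [12], Bayesian procedures [7], nonlinear intensities [21] and semiparametric efficiency [8]. In these Hawkes models $\nu$ is constant.

A genome, however, is not homogeneous. If $\nu$ depends on $t$, events cluster even when $h=0$, and a fitted kernel may reflect nothing but the environment. This is Feller's problem of true and apparent contagion [9]; see also Bartlett [1]. The resulting bias of Hawkes estimators is documented in finance [10] and in neuroscience [6].

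The available remedies restrict the shape of the background. It is taken to vary slowly [5], to be smooth [17], to be a semimartingale in a high-frequency limit [19], or to follow a latent model [14, 16]. The method of [6] reduces the bias for short-range interactions. These restrictions are hard to justify when the environment varies at the same distances as the interaction. We know of no published polynomial rate without a restriction of this kind.

We show that none is needed for a polynomial rate. It is enough that the background be exogenous, bounded below and not too large. It may otherwise be arbitrary, and it is never estimated. We also determine the order of the price: the exponent of the minimax rate is inversely proportional to the size of the background.

The idea is the following. After a large burst of events, the second term of (1.1) dominates the first, so that confounding becomes negligible. This is a form of identification at infinity [4]. But a record of length $T$ only contains bursts of size about $\log T$, whereas a polynomial rate calls for bursts of polynomial size. These are typical under a supercritical change of measure. We reach that measure by analytic continuation from changes of measure small enough to be estimated.

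The contrast that we reweight is the one of [20]. Exponential tilting of cluster processes is familiar from large deviations [2]. Extrapolating a generating function goes back to Good and Toulmin [11], and it yields noise-dependent exponents in population recovery [18]. The new point here is a tilt that depends on $h$ through a single number, which can itself be estimated at a polynomial rate by a positivity argument.

Section 2 defines the model and the estimator. Section 3 states the upper bounds and Section 4 the lower bound. Section 5 derives the upper bounds from four technical results. Section 6 contains the remaining proofs.

## 2. Framework

### 2.1. Kernels and backgrounds

Fix $H\ge1$, $0<p<P<1$ and $\rho,\beta\in(0,1]$. Let $\mathcal H$ be the set of kernels $h$ on $(0,\infty)$ such that
$$
0\le h(t)\le He^{-t},\qquad \int_0^\infty\big(h(t+s)-h(t)\big)^2dt\le H^2s^{2\beta}\quad(0<s\le1), \tag{2.1}
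$$
and $p\le\int h\le P$. The decay rate $1$ only fixes the unit of length. For suitable constants, $\mathcal H$ contains any nonzero subcritical kernel of the compactly supported Hölder or piecewise constant kinds considered in [20]. We write $\|\cdot\|$ for the norm of $\mathbb L^2(0,\infty)$, and
$$\Psi_g(t)=\int_{(0,t)}g(t-u)\,dN_u .$$

The background is a measurable function $\nu\ge\rho$ on $(0,\infty)$, possibly random. It is *exogenous*: given $\nu$, the process $N$ is the Hawkes process on $(0,\infty)$ with intensity $\nu(t)+\Psi_h(t)$. We observe $N$ on $(0,T]$.

Let $\bar\nu_i$ be the essential supremum of $\nu$ on $(i,i+1]$. For $R,M\ge1$, we write $\nu\in\mathcal B(R,M)$ if
$$
\mathbb E\exp\Big(R\sum_{i\ge0}w_i\bar\nu_i\Big)\le\exp\Big(RM\sum_{i\ge0}w_i\Big)\quad\text{for all summable } w\in[0,1]^{\mathbb N}. \tag{2.2}
$$
There are two main examples.

*Bounded backgrounds.* Every $\nu$ with values in $[\rho,M]$, random or not, belongs to $\mathcal B(R,M)$ for all $R$.

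*Unobserved events.* Let $\nu(t)=\rho+\sum_{s\in\Pi}a(t-s)$, where $\Pi$ is a hidden homogeneous Poisson process and $0\le a(t)\le Ae^{-|t|}$. Then $\sum w_i\bar\nu_i\le\rho\sum w_i+\sum_{s\in\Pi}u(s)$, where $u(s)=A\sum_iw_ie^{1-|i-s|}$. The function $u$ is bounded uniformly in $w$ and has integral $2eA\sum w_i$. By the exponential formula for Poisson processes, for every $R$ there is an $M$ such that (2.2) holds.

In the sequel $c,C$ are positive constants depending only on $(H,p,P,\rho,\beta)$. They may change from line to line.

### 2.2. Weights

The procedure uses integers $L,k$ and positive numbers $\theta,\tau,z_0,\Delta$, whose values are given in Section 5.

Put $n=\lfloor\sqrt T\rfloor$ and $s_j=(j-1)n$ for $1\le j\le n$. Let $N_j$ be the process $N(s_j+\cdot)$ restricted to $(0,\infty)$. *Block $j$* consists of the points of $N_j$ in $(0,n]$. We discard blocks that start just after a burst, by means of
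$$
\chi_j=\mathbf 1\Big\{\int_{(0,s_j]}e^{-(s_j-u)}dN_u\le 2ML/\theta\Big\}.
$$
For a configuration $(t_i)$ and $b\in[0,1]$, define
$$
Z(z,b)=\prod_i\big(1+ze^{-t_i/L}\big)\exp\big(-bze^{-t_i/L}\big)=\sum_{l\ge0}Z_l(b)z^l .
$$
Let $Z_{j,l}(b)$ be the coefficient $Z_l(b)$ computed on block $j$. The right value of $b$ will turn out to be
$$
b_0=\int_0^\infty h(t)e^{-t/L}dt .
$$
We estimate it by
$$
\hat b=\min\{b\in[0,1]:\hat G(b)\le2\tau\},\qquad \hat G(b)=\frac1n\sum_j\chi_jZ_{j,k}(b),
$$
with $\hat b=1$ if the set is empty. The weight of block $j$, which may be negative, is
$$\omega_j=\chi_j\sum_{l\le k}Z_{j,l}(\hat b)z_0^l .$$

### 2.3. Weighted projection estimator

Let $J=(2L,2L+1]$ and consider the contrast
$$
\Gamma(g)=\int_J\Psi_g(t)^2dt-2\int_J\frac{\Psi_g(t)}{1+z_0e^{-t/L}}\,dN_t. \tag{2.3}
$$
Write $\Gamma_j$ when it is computed on block $j$. Let $\mathcal G$ be the compact set of step functions with values in $[0,H]$ on the regular partition of $(0,2L+1]$ of mesh $\Delta$. We choose, measurably,
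$$
\hat g\in\operatorname*{arg\,min}_{g\in\mathcal G}\sum_j\omega_j\Gamma_j(g),\qquad \hat h(t)=\min\big(\hat g(t),He^{-t}\big)\mathbf 1_{t\le L}.
$$

## 3. Main results

**Theorem 1.** *There exist $R,c,C$, depending only on $(H,p,P,\rho,\beta)$, such that for all $M,T\ge1$, all $h\in\mathcal H$ and all $\nu\in\mathcal B(R,M)$,*
$$
\mathbb P\big(\|\hat h-h\|>CMT^{-c/M}\big)\le CT^{-c/M},\qquad \mathbb E\|\hat h-h\|\le CMT^{-c/M}.
$$

No stationarity or mixing of $\nu$ is required. For instance, $\nu$ may be any deterministic function with values in $[\rho,M]$, chosen with knowledge of $h$ and $T$ so as to imitate clusters.

The level $M$ need not be known. Write $\hat h_M$ for the estimator tuned at level $M$, and $r_M=CMT^{-c/M}$. Following Lepski [15], let $\hat M$ be the smallest integer $M'\le\sqrt{\log T}$ such that $\|\hat h_{M'}-\hat h_{M''}\|\le2r_{M''}$ for all integers $M''\in[M',\sqrt{\log T}]$.

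**Corollary 1.** *For every integer $M\ge1$, $\mathbb P(\|\hat h_{\hat M}-h\|>3r_M)\to0$ as $T\to\infty$, uniformly over $h\in\mathcal H$ and $\nu\in\mathcal B(R,M)$.*

The conclusion of [20] asks for a treatment of interactions between two types of events, such as promoters and genes. Both types may then be driven by the same environment. The same weights remove this confounding.

Let $(\nu,\nu')$ be a pair of backgrounds with $\nu\ge\rho$, $\nu'\ge0$ and $\nu+\nu'\in\mathcal B(R,M)$. Given this pair, $N$ is as before. Given $(\nu,\nu',N)$, a second observed process $N'$ is Poisson with intensity $\nu'+\Psi_{h'}$. Define $\hat h'$ like $\hat h$, with the last term of (2.3) replaced by $-2\int_J\Psi_g\,dN'$.

**Theorem 2.** *If $h\in\mathcal H$ and $h'$ satisfies (2.1), then the bounds of Theorem 1 hold for $\|\hat h'-h'\|$.*

Here $h'$ may vanish, and the dependence between $\nu$ and $\nu'$ is arbitrary. The self-excitation of $N$ plays the part of an instrumental variable.

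## 4. Minimax properties

The exponent in Theorem 1 must deteriorate like $1/M$, even for a one-dimensional family of kernels. Let $h_\alpha(t)=\alpha e^{-t}$, which belongs to $\mathcal H$ for $\alpha\in[p,P]$.

**Theorem 3.** *There exist $M_0,c>0$, depending only on $(p,P,\rho)$, such that for all $M\ge M_0$ and $T\ge1$,*
$$
\inf_{\hat\alpha}\ \sup_{\alpha\in[p,P]}\ \sup_{\rho\le\nu\le M}\mathbb E_{\nu,h_\alpha}|\hat\alpha-\alpha|\ge cT^{-2/M}.
$$
*The last supremum is over deterministic backgrounds, and the infimum is over all estimators based on $(0,T]$.*

An estimator $\tilde h$ of the kernel gives $\hat\alpha=2\int\tilde h(t)e^{-t}dt$, with $|\hat\alpha-\alpha|\le\sqrt2\|\tilde h-h_\alpha\|$. Hence, for $M\ge M_0$,
$$
C^{-1}T^{-2/M}\le\inf_{\tilde h}\ \sup_{h\in\mathcal H,\ \rho\le\nu\le M}\mathbb E\|\tilde h-h\|\le CMT^{-c/M}.
$$
If $M$ grows with $T$, uniformly consistent estimation is therefore possible when $M=o(\log T/\log\log T)$ and impossible when $M\ge c\log T$.

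The lower bound comes from an exact exchange between excitation and environment. Its prototype is the identity between the Pólya process and a gamma mixture of Poisson processes [9].

**Proposition 1.** *Let $0<\gamma<\alpha\le P$ and $\nu_0>0$. Put $r=\alpha/\gamma$, $u=1-1/r$ and $\kappa=\nu_0/\alpha$. Let $(B_t)$ be the Markov branching process with immigration in which:*

- *each individual dies at rate $\frac{r\log r}{r-1}-\alpha$, and is replaced by $i\ge2$ individuals at rate $\frac{u^{i-1}}{i(i-1)}$;*
- *groups of $i\ge1$ immigrants arrive at rate $\kappa u^i/i$;*
- *$B_0$ has generating function $\big(\frac{1-u}{1-uw}\big)^\kappa$.*

*Then the Hawkes process with background $\nu_0$ and kernel $h_\alpha$ has the same law as the one with exogenous background $\gamma(\kappa+B_t)$ and kernel $h_\gamma$. Moreover, with $\sigma=(1-P)/2$, $x_0=\nu_0/\sigma^2$ and $w_*=1+\sigma/(r-1)$,*
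$$
\mathbb P\Big(\sup_{t\le T}\gamma B_t\ge x\Big)\le(1+\kappa T)\,w_*^{-(x-x_0)/\gamma}. \tag{4.1}
$$

In particular, without some restriction such as (2.2), the kernel is not identifiable. Remark 1 shows that the assumption $p>0$ cannot be removed from Theorem 1 either.

## 5. Technical results

### 5.1. Tilting the process

We use the cluster representation of Hawkes and Oakes [13]. With a deterministic background $\mu$, the process is a union of independent clusters rooted at the points of a Poisson process of intensity $\mu$. In a cluster, a point at $u$ has children according to a Poisson process of intensity $h(\cdot-u)$.

Let $\mathcal C$ be the cluster rooted at $0$ and $W$ its size. It is dominated by the total progeny of a Galton–Watson tree with Poisson$(P)$ offspring, which has exponential moments. We can thus fix $\theta\in(0,1]$, depending only on $P$, such that $\theta\,\mathbb E[We^{\theta W}]\le1$.

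For a function $f$, put $\psi(u)=\mathbb E\prod_{x\in\mathcal C}f(u+x)-1$. The representation gives
$$
\mathbb E\prod_if(t_i)=\exp\int\mu\psi,\qquad 1+\psi(u)=f(u)\exp\int_0^\infty h(s)\psi(u+s)\,ds. \tag{5.1}
$$
This holds for $0\le f\le1$, and also for complex $f$ such that $\mathbb E\prod_i(1+|f(t_i)-1|)<\infty$.

**Lemma 1.** *(a) For a deterministic background $\mu$, $\mathbb E\exp(\theta\sum_ie^{-t_i/L})\le\exp\int\mu(t)e^{-t/L}dt$.*

*(b) If $\nu\in\mathcal B(R,M)$ and $w$ takes values in $[0,1]$, then $\mathbb E\exp(\theta\int w\,dN)\le\exp(M\int w)$.*

Set
$$
\ell_0=\log(2H/p),\qquad q=p^2/(4H),\qquad z_0=e^3/q,\qquad \Lambda=2z_0+2 .
$$
For $h\in\mathcal H$ we have $\int_0^{\ell_0}h\ge p/2$, and hence
$$
\int_0^{\ell_0}h(s)e^{-s}ds\ge q. \tag{5.2}
$$

In the next two statements, $h\in\mathcal H$, $L\ge1$ is an integer, $0\le b\le b_0$ and $\delta=b_0-b$. The background $\mu$ is deterministic and locally bounded, with $\int\mu(t)e^{-t/L}dt<\infty$. The product $Z$ is taken over all points in $(0,\infty)$.

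**Proposition 2.** *There is a power series $X(x)=\sum_{l\ge1}X_lx^l$ with nonnegative coefficients, convergent near $0$ and independent of $\mu$, with the following properties. Put $\psi_z(t)=ze^{-t/L}+X(ze^{-t/L})$.*

*(i) For $z$ near $0$, $\mathbb EZ(z,b)=\exp\int\mu\psi_z$. For small $z>0$, under the probability with density $Z/\mathbb EZ$, the process has intensity $(1+\psi_z)(\mu+\Psi_h)$.*

*(ii) If $\delta=0$, then $X=0$. In general, $X_L\ge\delta q^L$.*

*(iii) There is $K_1=K_1(H,p,P)$ such that $X(2z_0)\le\delta e^{K_1L}$ whenever $\delta\le e^{-K_1L}$.*

Part (ii) lets us detect very small errors on $b_0$, and part (iii) shows that still smaller errors are harmless. When $\delta\le e^{-K_1L}$ and $|z|\le2z_0$, part (iii) gives
$$
|\psi_z(t)|\le(2z_0+1)e^{-t/L},\qquad|1+\psi_z(t)|\le\Lambda. \tag{5.3}
$$

**Lemma 2.** *Assume that $\delta\le e^{-K_1L}$. Let $V\ge1$, and assume that $\mu\ge\rho$, that $\int\mu(t)e^{-t/L}dt\le V$ and that $\mu\le e^2V$ on $(0,2L+1]$. Let $Q_\mu$ be the law on $(0,2L+1]$ of the process with intensity $(1+\psi_{z_0})(\mu+\Psi_h)$. Let $\pi_\mu=\exp\int\mu\psi_{z_0}\in[1,e^{\Lambda V}]$. There is $C_2=C_2(H,p)\ge1$ such that the following holds.*

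*(i) For $t\in J$ and bounded $g$,*
$$
c\,e^{L}\int_0^Lg^2\le Q_\mu\big[\Psi_g(t)^2\big]\le e^{C_2L}V^2\int_0^{2L+1}g^2 .
$$

*(ii) For $0\le g\le H$ and every $k$,*
$$
\Big|\sum_{l\le k}z_0^l\,\mathbb E[Z_l(b)\Gamma(g)]-\pi_\mu Q_\mu[\Gamma(g)]\Big|\le2^{-k}e^{C_2L}e^{(\Lambda+2)V}.
$$
*The same holds with $\Gamma(g)$ replaced by $\int_J\Psi_g^2-2\int_J\Psi_g(\mu'+\Psi_{h'})$, if $0\le\mu'\le e^2V$ on $J$ and $h'$ satisfies (2.1).*

### 5.2. Choice of the parameters and control of the deviations

Define successively
$$
C_1=3+2H/\theta,\qquad K=K_1+C_2,\qquad R=\max\{e^{K+3}/q,\ 2(C_2+\Lambda+3)\},
$$
$$
L=\lfloor c_0\log T/M\rfloor,\quad d=\lceil C_1RM\rceil,\quad k=dL,\quad\tau=(e/R)^k,\quad\Delta=1/\lceil e^{C_2L/\beta}\rceil .
$$
The constant $c_0\le1$ is chosen below. If $L<L_0+\log M$, where $L_0$ is a large constant, we set $\hat h=0$. In that case $\|\hat h-h\|\le H\le CMe^{-L/3}$.

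From now on we assume $L\ge L_0+\log M$. Then $T\ge e^{L_0}$ is large, so that $2L+1\le n$ and $e^{-n/(2L)}\le T^{-1/4}$.

Let $\mathcal F_j$ be generated by $\nu$ and by the points in $(0,s_j]$. Given $\mathcal F_j$, the process $N_j$ is a Hawkes process with kernel $h$ and background
$$
\nu_j(t)=\nu(s_j+t)+\int_{(0,s_j]}h(s_j+t-u)\,dN_u .
$$
Put
$$V_j=\sum_{i\ge0}e^{-i/L}\bar\nu_{s_j+i}+2HML/\theta .$$
When $\chi_j=1$, the pair $(\nu_j,V_j)$ satisfies the assumptions of Lemma 2 on $(\mu,V)$. Let $Z^\infty_{j,l}(b)$ be $Z_l(b)$ computed on all the points of $N_j$.

**Lemma 3.** *Let $U_j$ be $\mathcal F_{j+1}$-measurable, with $\mathbb EU_j^4\le e^{C'ML}$. Then, for $l\le k$,*
$$
\mathbb E\sup_{b\in[0,1]}\Big|\frac1n\sum_j\chi_j\Big(Z_{j,l}(b)U_j-\mathbb E\big[Z^\infty_{j,l}(b)U_j\mid\mathcal F_j\big]\Big)\Big|\le e^{(C+C')ML}\,T^{-1/4},
$$
*where $C$ does not depend on $c_0$.*

### 5.3. Proofs of the upper bounds

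**Proof of Theorem 1.**

*Step 1: a good event.* Let $\Omega$ be the event on which the following four properties hold.

- (a) $\sum_j\chi_j\ge n/2$.
- (b) $n^{-1}\sum_je^{RV_j}\le e^{C_1RML}$.
- (c) $\sup_b|\hat G(b)-G(b)|\le\tau$, where $G(b)=n^{-1}\sum_j\chi_j\mathbb E[Z^\infty_{j,k}(b)\mid\mathcal F_j]$.
- (d) For all $b\in[0,1]$ and $g\in\mathcal G$,
$$\Big|\frac1n\sum_j\chi_j\sum_{l\le k}z_0^l\Big(Z_{j,l}(b)\Gamma_j(g)-\mathbb E\big[Z^\infty_{j,l}(b)\Gamma_j(g)\mid\mathcal F_j\big]\Big)\Big|\le1 .$$

By Lemma 1(b), $\mathbb P(\chi_j=0)\le e^{M-2ML}\le e^{-L}$. So (a) fails with probability at most $2e^{-L}$.

By (2.2), $\mathbb Ee^{RV_j}\le e^{(C_1-1)RML}$. So (b) fails with probability at most $e^{-L}$.

For (c), we apply Lemma 3 with $U_j=1$. For (d), expand $\Gamma_j(g)$ in the values of the step function $g$. This gives at most $e^{CL}$ terms. Each is a deterministic coefficient, bounded by $2H^2$, times a statistic $U_j$ that does not depend on $g$ and satisfies $0\le U_j\le N_j((0,2L+1])^2$. Lemma 1(b) gives $\mathbb EU_j^4\le e^{CML}$, so Lemma 3 applies to each term.

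Since $k\le CML$, there is a constant $C_3$, independent of $c_0$, such that both suprema have expectation at most $e^{C_3ML}T^{-1/4}$ and $\tau\ge e^{-C_3ML}$. Take $c_0=1/(8C_3+4)$. By Markov's inequality, (c) and (d) each fail with probability at most $e^{-L}$. Thus $\mathbb P(\Omega^c)\le5e^{-L}$. We now work on $\Omega$.

*Step 2: estimation of $b_0$.* By Proposition 2, (b) and the inequality $k\ge C_1RML$,
$$
G(b_0)=\frac1n\sum_j\frac{\chi_j}{k!}\Big(\int\nu_j(t)e^{-t/L}dt\Big)^k\le R^{-k}\,\frac1n\sum_je^{RV_j}\le\tau .
$$
By (c), $\hat G(b_0)\le2\tau$, so $\hat b\le b_0$.

Now let $0\le b\le b_0-e^{-KL}$. The power series $\int\nu_j\psi_z$ has nonnegative coefficients, and its coefficient of order $L$ is at least
$$X_L\int\nu_j(t)e^{-t}dt\ge\rho e^{-KL}q^L .$$
The coefficient of order $k=dL$ of its exponential is therefore at least $(\rho e^{-KL}q^L)^d/d!$. The choice of $R$ gives $e^{-KL}q^L\ge e^{2L}(e/R)^L$. With (a), we get
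$$
G(b)\ge\tfrac12\big(\rho e^{2L}/d\big)^d\,\tau\ge4\tau ,
$$
because $d\le CM$, $L\ge L_0+\log M$ and $L_0$ is large. So $\hat G(b)\ge3\tau$. We conclude that
$$
0\le b_0-\hat b\le e^{-KL}. \tag{5.4}
$$

*Step 3: the weighted contrast is close to a supercritical one.* Fix the outcome and apply Lemma 2 with $b=\hat b$. This is legitimate because (d) is uniform in $b$.

Put $\pi_j=\pi_{\nu_j}$ if $\chi_j=1$, and $\pi_j=0$ otherwise. By (a), $\bar\pi=n^{-1}\sum_j\pi_j\ge1/2$. Let $Q$ be the law of an auxiliary pair: an index $j$ drawn with probability proportional to $\pi_j$, and a process drawn from $Q_{\nu_j}$.

By (b) and Jensen's inequality,
$$
\frac1n\sum_je^{yV_j}\le e^{yC_1ML}\qquad(0\le y\le R). \tag{5.5}
$$
The average of the errors in Lemma 2(ii) is thus at most $2^{-k}e^{C_2L}e^{(\Lambda+2)C_1ML}$, which is at most $1$ by the choice of $R$. Together with (d), this gives
$$
\sup_{g\in\mathcal G}\Big|\frac1n\sum_j\omega_j\Gamma_j(g)-\bar\pi\,Q[\Gamma(g)]\Big|\le2. \tag{5.6}
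$$

The tilt does not make the background large. Indeed, take $x=(\Lambda+3)C_1ML$. Since $\pi_j\le e^{\Lambda V_j}$, we have $\pi_jV_j^2\le x^2\pi_j+e^{(\Lambda+3)V_j-x}$. So (5.5) yields
$$
Q[V_j^2]\le x^2+2\le C(ML)^2. \tag{5.7}
$$

*Step 4: least squares under $Q$.* Define the seminorm $\|g\|_Q^2=Q\int_J\Psi_g^2\,dt$. Write
$$\frac{1+\psi_{z_0}(t)}{1+z_0e^{-t/L}}=1+\zeta(t).$$
By (5.4) and Proposition 2(iii), $0\le\zeta\le e^{-C_2L}$. Replacing $dN_t$ by its compensator in (2.3), we obtain
$$
Q[\Gamma(g)]=\|g-h\|_Q^2-\|h\|_Q^2-2Q\int_J\Psi_g\,\varepsilon\,dt,\qquad\varepsilon=\nu_j+\zeta(\nu_j+\Psi_h). \tag{5.8}
$$
Lemma 2(i) and (5.7) show that $Q\int_J\varepsilon^2\,dt\le C(ML)^2$.

Let $h_\Delta\in\mathcal G$ be obtained by averaging $h$ on each interval of the partition. By (2.1),
$$
\int_0^{2L+1}(h-h_\Delta)^2\le\frac1\Delta\int_0^\Delta\|h(\cdot+s)-h\|^2ds\le H^2\Delta^{2\beta}.
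$$
Hence $\|h_\Delta-h\|_Q\le CML$, again by Lemma 2(i) and (5.7).

By (5.6), $Q[\Gamma(\hat g)]\le Q[\Gamma(h_\Delta)]+8$. So (5.8) and the Cauchy–Schwarz inequality give
$$
\|\hat g-h\|_Q^2\le\|h_\Delta-h\|_Q^2+CML\,\|\hat g-h_\Delta\|_Q+8 .
$$
It follows that $\|\hat g-h\|_Q\le CML$. The lower bound in Lemma 2(i) now gives
$$\int_0^L(\hat g-h)^2\le CM^2L^2e^{-L}.$$
Clipping can only reduce the error, and $\int_L^\infty h^2\le H^2e^{-2L}$. Therefore $\|\hat h-h\|\le CMe^{-L/3}$ on $\Omega$. Since $\|\hat h-h\|\le H$ everywhere, both claims follow with $c=c_0/3$. ∎

**Proof of Corollary 1.** Both $\mathcal B(R,M)$ and $r_M$ increase with $M$. Outside an event of probability at most $C\sqrt{\log T}\,e^{-c\sqrt{\log T}}$, we have $\|\hat h_{M'}-h\|\le r_{M'}$ for all integers $M'\in[M,\sqrt{\log T}]$. Then $\hat M\le M$ and $\|\hat h_{\hat M}-\hat h_M\|\le2r_M$. ∎

**Proof of Theorem 2.** Add $\nu'$ and the past of $N'$ to $\mathcal F_j$, and define $V_j$ from $\nu+\nu'$. The conditional law of $N_j$ is unchanged.

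In Step 1, the statistics $U_j$ are now also allowed to be as large as $N_j((0,2L+1])\,N_j'(J)$. Given the backgrounds and $N$, the variable $N'_j(J)$ is Poisson. Its mean is at most $\bar\nu'_{s_j+2L}+H\int w\,dN$, for a function $w$ with $0\le w\le1$ and $\int w\le1$. By (2.2) and Lemma 1(b), its eighth moment is at most $e^{CM}$. So Step 1 holds after decreasing $c_0$. Step 2 is unchanged.

Given $\mathcal F_j$ and $N$, the new contrast on block $j$ has mean
$$\int_J\Psi_g^2-2\int_J\Psi_g(\nu'_j+\Psi_{h'}),\qquad \nu'_j(t)=\nu'(s_j+t)+\int_{(0,s_j]}h'(s_j+t-u)\,dN_u .$$
When $\chi_j=1$, we have $\nu_j'\le e^2V_j$ on $J$. Step 3 thus applies, through the last sentence of Lemma 2. Finally, (5.8) holds with $h'$ in place of $h$ and $\varepsilon=\nu'_j$, and Step 4 concludes. ∎

## 6. Proofs of the technical and minimax results

### 6.1. Proof of Lemma 1

For $0\le y\le\theta W$ we have $e^y-1\le ye^{\theta W}$. For a deterministic background, the exponential formula therefore gives
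$$
\log\mathbb E\exp\Big(\theta\int w\,dN\Big)\le\int\mu\tilde w,\qquad\tilde w(u)=\theta\,\mathbb E\Big[e^{\theta W}\sum_{x\in\mathcal C}w(u+x)\Big].
$$
By the choice of $\theta$, we have $\tilde w\le1$ and $\int\tilde w\le\int w$. Moreover $\tilde w\le w$ if $w$ is nonincreasing, which proves (a).

For (b), bound $\int\nu\tilde w$ by $\sum_iw_i\bar\nu_i$, with $w_i=\int_i^{i+1}\tilde w$. Then use (2.2) and Jensen's inequality. ∎

### 6.2. Proof of Proposition 2

Define
$$1+F(x)=\mathbb E\prod_{t\in\mathcal C}(1+xe^{-t/L})\exp(-bxe^{-t/L}).$$
The product is bounded by $e^{2|x|W}$, so $F$ is holomorphic near $0$. Put $X(x)=F(x)-x$.

Take $f(t)=(1+ze^{-t/L})\exp(-bze^{-t/L})$ in (5.1). Lemma 1(a) allows this for $2|z|\le\theta$. The corresponding function $\psi$ is $F(ze^{-t/L})=\psi_z(t)$, which proves the first claim of (i). The second identity in (5.1) becomes
$$
X=(1+x)(e^Y-1),\qquad Y(x)=\delta x+\int_0^\infty h(s)X(xe^{-s/L})\,ds=\delta x+\sum_{l\ge1}a_lX_lx^l, \tag{6.1}
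$$
where $a_l=\int h(s)e^{-ls/L}ds\le P$.

Equation (6.1) expresses $(1-a_l)X_l$ as a polynomial in $\delta,X_1,\dots,X_{l-1}$ with nonnegative coefficients and no constant term. So it has a unique formal solution vanishing at $0$. This solution has nonnegative coefficients, and it is zero if $\delta=0$.

We have $X_1\ge\delta$, and the term $xY$ in (6.1) gives $X_{l+1}\ge a_lX_l$. By (5.2), $a_l\ge q$ for $l\le L$. This proves (ii).

For small $z>0$, the second identity in (5.1) also gives
$$
\frac{Z}{\mathbb EZ}=\prod_i(1+\psi_z(t_i))\exp\Big(-\int_0^\infty\psi_z(\mu+\Psi_h)\,dt\Big).
$$
This is the terminal value of the exponential local martingale associated with $\psi_z$. It has mean one, so that local martingale is a uniformly integrable martingale. By Girsanov's theorem for point processes [3, Chapter VI], the change of measure multiplies the intensity by $1+\psi_z$. This completes (i).

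For (iii), we construct a supersolution of (6.1) on $[0,x_1]$, where $x_1=2z_0$. Put
$$
\eta=\frac{1-P}8,\qquad D=\frac{4(1+x_1)}\eta,\qquad\bar X(x)=D\delta xe^{DHLx}.
$$
Choose $K_1$ so large that $Dx_1e^{DHLx_1}\le\eta e^{K_1L}$ for all $L\ge1$. If $\delta\le e^{-K_1L}$, then $\bar X\le\eta$ on $[0,x_1]$.

Since $L(1-e^{-s/L})\ge1-e^{-s}$ and $h(s)\le He^{-s}$, we have
$$
\int h(s)\bar X(xe^{-s/L})\,ds\le\bar X(x)\int h(s)e^{-DHx(1-e^{-s})}ds\le\bar X(x)\min\Big(P,\frac1{Dx}\Big).
$$
The function $\bar Y$ associated with $\bar X$ by (6.1) therefore satisfies
$$\bar Y\le\Big(\frac1D+\min\Big(P,\frac1{Dx}\Big)\Big)\bar X .$$
The factor in parentheses, multiplied by $1+x$, is at most $(1+\eta)(P+\eta)$ for $x\le\eta$, and at most $1/2$ for $\eta\le x\le x_1$. Both bounds are at most $1/(1+\eta)$. In particular $\bar Y\le\eta$, and hence
$$(1+x)(e^{\bar Y}-1)\le(1+x)(1+\eta)\bar Y\le\bar X .$$

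Now iterate the right-hand side of (6.1), starting from $0$. The iterates increase coefficientwise and stay below $\bar X$ on $[0,x_1]$. Their limit is a formal solution, so it equals $X$. Thus $X(x_1)\le\bar X(x_1)\le\delta e^{K_1L}$. ∎

### 6.3. Proof of Lemma 2

For $|z|\le2z_0$ and $0<u<t\le2L+1$, put $A_z(u,t)=(1+\psi_z(t))h(t-u)$. Let $A^*_z$ be the sum of the iterates of this Volterra kernel. By (5.3), $|A^*_z(u,t)|\le\Lambda He^{\Lambda H(t-u)}$. Define
$$
m_z(t)=(1+\psi_z(t))\mu(t)+\int_0^t(1+\psi_z(u))\mu(u)A^*_z(u,t)\,du .
$$
For fixed $t\in J$, put $\xi_g(u)=g(t-u)+\int_u^tA^*_z(u,v)g(t-v)\,dv$. Equivalently,
$$
g(t-u)=\xi_g(u)-\int_u^tA_z(u,v)\xi_g(v)\,dv. \tag{6.2}
$$

For real $z\in[0,z_0]$, let $Q^z$ be the law of the process with intensity $\lambda^z=(1+\psi_z)(\mu+\Psi_h)$. This process is dominated by a linear birth process with immigration, so it has all moments on bounded intervals. Its mean intensity is $m_z$. By (6.2),
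$$
\Psi_g(t)=\int_0^t\xi_g(1+\psi_z)\mu\,du+\int_{(0,t)}\xi_g\,(dN_u-\lambda^z(u)\,du).
$$
Consequently,
$$
Q^z[\Psi_g(t)]=\int_0^t\xi_g(1+\psi_z)\mu\,du,\qquad\operatorname{Cov}_{Q^z}\big(\Psi_g(t),\Psi_{\tilde g}(t)\big)=\int_0^t\xi_g\xi_{\tilde g}\,m_z\,du. \tag{6.3}
$$
The right-hand sides are holomorphic for $|z|<2z_0$ and continuous on the closed disc. On that disc,
$$|m_z|\le e^{CL}V,\qquad \int_0^t|\xi_g|^2\le e^{CL}\int_0^tg^2,$$
with $C$ depending only on $\Lambda$ and $H$. This gives the upper bound in (i).

For the lower bound, take $z=z_0$. On $(0,2L+1]$ we have $1+\psi_{z_0}\ge z_0e^{-3}=1/q$. The function $y(t)=\rho e^{t-\ell_0}$ satisfies
$$y(t)\le(1+\psi_{z_0}(t))\Big(\mu(t)+\int_0^th(s)y(t-s)\,ds\Big).$$
For $t\le\ell_0$ this follows from $\mu\ge\rho$, and for $t>\ell_0$ it follows from (5.2). Since $m_{z_0}$ satisfies the corresponding equality, iteration gives $m_{z_0}\ge y$. In particular $m_{z_0}\ge\rho e^{L-\ell_0}$ on $(t-L,t)$.

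By (6.2) and Young's inequality, $\int_0^Lg^2\le(1+\Lambda)^2\int_{t-L}^t\xi_g^2$. The variance formula in (6.3) now proves the lower bound.

For (ii), Proposition 2(i) gives, for small $z>0$,
$$
\mathbb E[Z(z,b)\Gamma(g)]=e^{\int\mu\psi_z}\int_J\Big(Q^z[\Psi_g^2]-2\,\frac{1+\psi_z(t)}{1+z_0e^{-t/L}}\,Q^z\big[\Psi_g(\mu+\Psi_h)\big]\Big)dt .
$$
The left-hand side is holomorphic near $0$ by Lemma 1(a), with Taylor coefficients $\mathbb E[Z_l(b)\Gamma(g)]$.

By (6.3), the right-hand side extends holomorphically to the disc of radius $2z_0$. There it is bounded by $e^{\Lambda V}e^{CL}V^2\le e^{CL}e^{(\Lambda+2)V}$, and its value at $z_0$ is $\pi_\mu Q_\mu[\Gamma(g)]$. Cauchy's inequalities bound the Taylor remainder of order $k$ at $z_0$ by $2^{-k}$ times this bound.

The second functional is also a combination of the moments in (6.3), so the same argument applies to it. ∎

### 6.4. Proof of Lemma 3

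Let $S=\sum_ie^{-t_i/L}$ over block $j$, and let $e_l$ be the $l$th elementary symmetric function of the numbers $e^{-t_i/L}$. Then
$$
Z_{j,l}(b)=\sum_{i=0}^l(-b)^iE_{j,i},\qquad E_{j,i}=e_{l-i}S^i/i! .
$$
It suffices to treat each $E_{j,i}$, which does not depend on $b$. A superscript $\infty$ indicates that all points of $N_j$ are used. Since $e_l\le S^l/l!$, we have
$$
0\le E_{j,i}\le\frac{(2S^\infty)^l}{l!},\qquad0\le E^\infty_{j,i}-E_{j,i}\le2^l(S^\infty-S)\frac{(S^\infty)^{l-1}}{(l-1)!},
$$
the difference being zero when $l=0$.

By Lemma 1(b) and the inequality $x^l/l!\le(8/\theta)^le^{\theta x/8}$, the $\mathbb L^8$ norm of $(S^\infty)^l/l!$ is at most $(8/\theta)^le^{ML}$. Recall that $l\le CML$. The martingale differences
$$\chi_j\big(E_{j,i}U_j-\mathbb E[E_{j,i}U_j\mid\mathcal F_j]\big)$$
thus have $\mathbb L^2$ norm at most $e^{(C+C')ML}$. Their average has $\mathbb L^2$ norm at most $e^{(C+C')ML}n^{-1/2}$.

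Finally, $S^\infty-S\le e^{-n/(2L)}\int e^{-t/(2L)}dN_j(t)$. By Lemma 1(b) and Hölder's inequality,
$$\mathbb E\big|(E^\infty_{j,i}-E_{j,i})U_j\big|\le e^{(C+C')ML}e^{-n/(2L)} .$$
Summing over $i$ concludes the proof. ∎

### 6.5. Proofs of the minimax results

**Proof of Proposition 1.** Put $v(w)=r-(r-1)w=r(1-uw)$ and
$$
\Phi(w)=\frac{v(w)\log v(w)+\alpha(1-v(w))}{r-1},\qquad w<1/u .
$$
In the expansion of $\Phi$, the constant term is $\frac{r\log r}{r-1}-\alpha>0$, and the coefficient of $w^i$ is $u^{i-1}/(i(i-1))$ for $i\ge2$. Also $\Phi(1)=0$. Hence $\Phi$ is the branching mechanism of $B$: it is the sum over $i\ne1$ of $w^i-w$ times the rate of replacement by $i$ individuals. Since $\Phi'(1)=\alpha-1$ is finite, $B$ does not explode.

Similarly, the immigration mechanism is $\sum_i\kappa u^i(w^i-1)/i=-\kappa\log v(w)$, and $\mathbb Ew^{B_0}=v(w)^{-\kappa}$.

Let $\varphi\le0$ be continuous on $[0,\infty)$ with compact support. Let $w(t)$ be the expectation of $\exp\int_t^\infty\varphi(s)B'_s\,ds$, where $B'$ counts the progeny of one individual alive at time $t$. Conditioning on the first branching event gives
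$$
-\dot w=\Phi(w)+\varphi w,\qquad w(t)=1\text{ for large }t. \tag{6.4}
$$
The right-hand side is locally Lipschitz on $\{w<1/u\}$, so the solution is unique there. Taking into account the initial population and the immigrants,
$$
\mathbb E\exp\int_0^\infty\varphi B=\exp\Big(-\kappa\log v(w(0))-\kappa\int_0^\infty\log v(w(t))\,dt\Big). \tag{6.5}
$$

Now let $f$ be continuous with values in $[0,1]$, with $1-f$ compactly supported. For $a\in\{\alpha,\gamma\}$, let $\psi_a$ be the function in (5.1) for the kernel $h_a$, and put $y_a(t)=a\int_t^\infty e^{-(s-t)}\psi_a(s)\,ds$. Then $1+\psi_a=fe^{y_a}$ and $\dot y_a=y_a-a\psi_a$.

Take $\varphi=\gamma\psi_\gamma$ and $y=y_\gamma-y_\alpha$. We get
$$
(1+\psi_\alpha)e^y=1+\psi_\gamma,\qquad\dot y=y-\varphi+\alpha\psi_\alpha, \tag{6.6}
$$
and therefore
$$
\frac{d}{dt}e^y=ye^y+\alpha(1-e^y)+\varphi\,(r-e^y).
$$
This says that $(r-e^y)/(r-1)$ solves (6.4). By uniqueness, $y=\log v(w)$.

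Integrating the second identity in (6.6) gives $\alpha\int\psi_\alpha=\int\varphi-y(0)-\int y$. Multiply by $\kappa$ and use (6.5):
$$
\exp\Big(\nu_0\int\psi_\alpha\Big)=\mathbb E\exp\int\gamma(\kappa+B_t)\,\psi_\gamma(t)\,dt .
$$
By (5.1), the two point processes have the same generating functional, hence the same law.

For (4.1), note that $v(w_*)=1-\sigma>1/2$ and $v(w_*)-\alpha\ge\sigma$. Using $\log v\le v-1$, we get $\Phi(w_*)\le-\sigma^2/(r-1)$, so that $\Phi(w_*)/w_*\le-\sigma^2/r$. The generator of $B$, applied to the function $i\mapsto w_*^i$, is therefore
$$
w_*^i\Big(i\,\frac{\Phi(w_*)}{w_*}-\kappa\log v(w_*)\Big)\le\kappa w_*^i\Big(1-\frac{\gamma i}{x_0}\Big)\le\kappa w_*^{x_0/\gamma}.
$$
Since $\log w_*\ge\sigma/r$, we also have $\mathbb Ew_*^{B_0}\le e^\kappa\le w_*^{x_0/\gamma}$. Dynkin's formula, stopped at the first time when $\gamma B_t\ge x$, gives (4.1). ∎

**Proof of Theorem 3.** Apply Proposition 1 with $\nu_0=2\rho$, $\alpha=P$ and $\gamma=P-\delta$, where
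$$
\delta=\min(P-p,\ \sigma p/2)\,T^{-2/M}.
$$
Then $\gamma\ge\max(p,\alpha/2)$. The background $\mu=\gamma(\kappa+B)$ thus satisfies $\rho\le\mu\le2\rho+\gamma B$. Moreover $w_*\ge\sigma\gamma/\delta\ge2T^{2/M}$.

For $M_0$ large we have $M-2\rho-x_0\ge M/2$, and (4.1) gives
$$
\mathbb P\Big(\sup_{t\le T}\mu(t)>M\Big)\le(1+2\rho T/P)\,2^{-M/2}T^{-1}\le\tfrac14 .
$$

Let $A=\{\hat\alpha\le\alpha-\delta/2\}$. If $\mathbb P_{2\rho,h_\alpha}(A)\ge1/4$, the risk at $(2\rho,h_\alpha)$ is at least $\delta/8$.

Otherwise, the equality of laws gives $\mathbb E[\mathbb P_{\mu,h_\gamma}(A^c)]>3/4$. Some realization of $\mu$ with values in $[\rho,M]$ on $(0,T]$ then has $\mathbb P_{\mu,h_\gamma}(A^c)\ge1/2$. The values of $\mu$ after $T$ play no role, and the risk at this background is at least $\delta/4$. ∎

**Remark 1.** If $p=0$ is allowed, run the same argument with $\alpha=c/\log T$ and $\gamma=\alpha/2$. The bound (4.1) becomes $(1+2\rho T/\alpha)(1+\sigma)^{-M/\alpha}$, which tends to $0$ for $c$ small. The minimax risk is then at least of order $1/\log T$. The polynomial rates of Theorem 1 are thus a benefit of self-excitation itself.

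## 7. Conclusion

Self-excitation can be separated from an exogenous environment of arbitrary shape, at a polynomial rate and from a single path. The exponent is of order $1/M$, where $M$ measures the size of the background. The same weights recover the action of the process on a second type of event when both share a hidden environment.

Several questions remain. We have found the order of the exponent but not its value. Our constants are far from calibrated, so the estimator is a theoretical one, and we report no numerical study. The positivity used to estimate $b_0$ requires a single nonnegative kernel. Inhibition, and networks with feedback between types, will need a further idea.
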